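\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\me}{\mathbb{E}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\dod}{\overset{{\rm d}}{\to}}
\newcommand{\T}{{\cal T}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}
\title{A Maximum Principle in the Online Selection of an Increasing Subsequence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Gnedin and Seksenbayev on the length of an
increasing subsequence selected online from a marked Poisson process. The expansions of
the optimal acceptance window, the mean and the variance, as well as the central limit
theorem, are all derived from one elementary differential inequality. The remainder in
the variance is sharpened, and two coefficients stated for a suboptimal strategy are
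corrected.
\end{abstract}

\paragraph{1. Introduction}
Independent marks with a known continuous distribution arrive at the epochs of a
unit-rate Poisson process. An observer, who can neither recall past marks nor foresee
future ones, wishes to pick out a long increasing subsequence by time $t$. How large can
its expected length $v(t)$ be made, and how does the length fluctuate under the best
strategy?

The problem goes back to Samuels and Steele \cite{SS}, who showed that
$v(t)\sim\sqrt{2t}$. Bruss and Delbaen \cite{BD1,BD2} located the mean and the variance
within logarithmic errors and proved asymptotic normality; for a fixed sample size see
\cite{ANS,AWX}. Comparing $v$ with test functions, in the manner of \cite{BG},
Seksenbayev \cite{Se} reduced the error in the mean to $O(1)$. The most precise result is
that of Gnedin and Seksenbayev \cite[Theorem 6]{GS}. It contains the expansion
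\begin{equation}\label{AE}
v(t)=\sqrt{2t}-\frac1{12}\log t+c^*+\frac{\sqrt2}{144\sqrt t}+O(t^{-1}),
\end{equation}
expansions of the optimal acceptance window and of the variance, similar formulas for a
suboptimal strategy, and a central limit theorem for a class of strategies.

The comparison lemma of \cite{Se,GS} cannot see past a bounded remainder. To go further,
Gnedin and Seksenbayev construct a piecewise deterministic Markov process, couple two
copies of it to control its occupation measure, and apply the outcome to the
differentiated optimality equation in several rounds of bootstrapping. Their variance
comes from a computer-assisted expansion of the second moment, and their normal limit
from stochastic bounds by renewal processes, after a truncation.

We show that a quantitative form of the comparison makes all these steps unnecessary. The
maximum principle in Lemma \ref{max} records how far a function must stay below its
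earlier maximum. Applied from above and from below, it shows that an approximate solution
of any of our moment equations differs from the true solution by a constant and an
explicit small error. The mean, the variance and the characteristic function then take
one test function each. The square-root scale and the test function for the mean are
those of \cite{SS,Se,GS}. The only result on the selection problem that we import is the
optimality equation, which is also the starting point of \cite{GS}.

The full statement is Theorem \ref{final} in Section 8. It differs from \cite[Theorem
6]{GS} in one respect other than being stronger: two coefficients given there for the
window $\sqrt{2/t}\wedge1$ belong to a slightly different strategy. We prove the printed
formulas for that strategy, and the corrected ones for $\sqrt{2/t}\wedge1$. References to
\cite{GS} are to the arXiv version of April 2019.

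Notation. We put $a:=1/\sqrt2$. Relations involving derivatives are meant almost
everywhere. The $O$-terms refer to large $z$ or $t$, are uniform for $y$ in a bounded
interval, and may depend on the strategy. The constants $c,c',C,C'$ may change from place
to place.

\paragraph{2. Self-similar strategies}
We take the marks uniform, so that the observations are the atoms of a unit-rate Poisson
measure on $[0,t]\times[0,1]$. Let $\varphi:[0,\infty)\to[0,1]$ be a Borel function. The
{\it self-similar strategy} with window $\varphi$ accepts mark $x$ at time $s$ when
\begin{equation}\label{rule}
0<\frac{x-x_0}{1-x_0}\leq\varphi\big((t-s)(1-x_0)\big),
\end{equation}
where $x_0$ is the mark last accepted (initially $0$). Write $L(t)=L_\varphi(t)$ for the
number of accepted marks.

If the first selection is a mark $x$ taken with time $s$ left, then an area-preserving
rescaling of the remaining rectangle shows that the number of further selections is
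distributed as $L(s(1-x))$. So for $F$ of at most polynomial growth, and
$\Phi(t):=\int_0^t\varphi(s)\dd s$,
$$
e^{\Phi(t)}\,\me F(L(t))=F(0)+\int_0^te^{\Phi(s)}\int_0^{\varphi(s)}
\me F\big(1+L(s(1-x))\big)\dd x\dd s .
$$
The inner integral is locally bounded, because $L(t)$ is dominated by a Poisson variable
with mean $t$. Hence $\me F(L(t))$ is locally Lipschitz and we may differentiate. Change
the variables by $t=z^2$, $t(1-x)=(z-y)^2$, and put
\begin{equation}\label{theta}
N(z):=L(z^2),\qquad \theta(z):=z\Big(1-\sqrt{1-\varphi(z^2)}\Big)\in[0,z].
\end{equation}
The result is
\begin{equation}\label{back}
\frac{\rm d}{{\rm d}z}\,\me F(N(z))=\int\big[\me F(1+N(z-y))-\me F(N(z))\big]\,\nu_z({\rm d}y),
\end{equation}
where
$$\nu_z({\rm d}y):=4(1-y/z)\dd y\quad\text{on }[0,\theta(z)].$$
In particular, with the notation
$$D_f(z,y):=1+f(z-y)-f(z),$$
the mean $u_\theta(z):=\me N(z)$ satisfies
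\begin{equation}\label{mean}
u_\theta'(z)=\int D_{u_\theta}(z,y)\,\nu_z({\rm d}y).
\end{equation}

\paragraph{3. The optimality equation}
We use the following facts from dynamic programming \cite{BD1}. The function $v$ is
continuously differentiable, increasing, and solves
$$v'(t)=\int_0^1\big(1+v(t(1-x))-v(t)\big)_+\dd x,\qquad v(0)=0 .$$
The value $v(t)$ is attained by the self-similar strategy whose window $\varphi^*(t)$
equals $1$ if $v(t)\leq1$, and otherwise is the unique root $x$ of $1+v(t(1-x))-v(t)=0$.

For $u(z):=v(z^2)$ the equation reads
\begin{equation}\label{opt}
u'(z)=4\int_0^z\big(D_u(z,y)\big)_+(1-y/z)\dd y .
\end{equation}
When $u(z)>1$, the function $\theta^*$ associated with $\varphi^*$ by (\ref{theta}) is
given by $D_u(z,\theta^*(z))=0$.

The only preliminary estimate we need is
\begin{equation}\label{four}
\theta^*(z)<4\quad\text{and}\quad D_u(z,y)<0\ \text{ for }4\leq y\leq z,\qquad z\geq4 .
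\end{equation}
To see this, suppose that $u(z)-u(z-2)\leq1/2$ for some $z\geq2$. By monotonicity,
$D_u(s,y)\geq1/2$ for $s\in[z-1,z]$ and $y\in[0,1]$. Then (\ref{opt}) gives
$u'(s)\geq2\int_0^1(1-y)\dd y=1$ on $[z-1,z]$, contrary to the supposition. Therefore
$u(z)-u(z-4)>1$ for $z\geq4$, and (\ref{four}) follows.

\paragraph{4. A maximum principle}
Fix $b>0$ and write $\overline f(z):=\max_{[z-b,z]}f$.

\begin{lemma}\label{max}
Let $f$ be locally Lipschitz on $[s-b,\infty)$. Suppose that for some $K>0$ and some
locally bounded measurable $\rho\geq0$
\begin{equation}\label{H}
f'(z)\leq K\big(\overline f(z)-f(z)\big)+\rho(z),\qquad z>s .
\end{equation}
Then for $z\geq s$
$$f(z)\leq\overline f(s)-e^{-K(z-s)}\big(\overline f(s)-f(s)\big)+\int_s^z\rho(x)\dd x .$$
\end{lemma}

\begin{proof}
Subtracting from $f$ the nondecreasing function $\int_s^{z\vee s}\rho$ can only increase
$\overline f-f$, so we may assume that $\rho=0$. Fix $z$ and let $M:=\max_{[s-b,z]}f$. On
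$[s,z]$ we have $f'\leq K(M-f)$, hence $e^{Kx}(M-f(x))$ is nonnegative and nondecreasing
there. If it vanishes somewhere on $[s,z]$, it vanishes at $s$. Thus $M=\overline f(s)$
in any case, and it remains to compare the values at $x=s$ and $x=z$.
\end{proof}

Our moment equations have the form $f'=\T f$, with
\begin{equation}\label{T}
\T f(z)=\int_0^bH\big(z,y,f(z-y)-f(z)\big)\dd y,
\end{equation}
where for large $z$ the function $d\mapsto H(z,y,d)$ is nondecreasing and Lipschitz with
constant $4$. No smoothness in $z$ or $y$ is required.

\begin{lemma}\label{stab}
Let $f$ and $g$ be locally Lipschitz on a half-line $[z_0,\infty)$. If $f'=\T f$ and
$g'=\T g+O(z^{-\alpha})$ for large $z$, with $\alpha>1$, then
$$f'(z)=g'(z)+O(z^{-\alpha}),\qquad\text{hence}\qquad f(z)=g(z)+c+O(z^{1-\alpha}).$$
\end{lemma}

\begin{proof}
Let $w:=f-g$. Since $H(z,y,d_1)-H(z,y,d_2)\leq4(d_1-d_2)_+$, both $w$ and $-w$ satisfy
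(\ref{H}) for large $z$, with $K=4b$ and $\rho(z)=Cz^{-\alpha}$. For large $s$, let $M$
and $m$ be the maximum and the minimum of $w$ on $[s-b,s]$, and put $\omega(s):=M-m$ and
$\delta:=e^{-Kb}$. By Lemma \ref{max}, for $z\in[s,s+b]$,
$$m+\delta\,(w(s)-m)-Cbs^{-\alpha}\ \leq\ w(z)\ \leq\ M-\delta\,(M-w(s))+Cbs^{-\alpha}.$$
The value $w(s)$ cancels in the difference of the two bounds, leaving
$$\omega(s+b)\leq(1-\delta)\,\omega(s)+2Cbs^{-\alpha}.$$
So the locally bounded function $\Omega(s):=s^\alpha\omega(s)$ satisfies
$\Omega(s+b)\leq(1-\delta/2)\Omega(s)+C'$ for large $s$, and is therefore bounded. Now
(\ref{H}) for $\pm w$ gives $|w'|\leq K\omega+\rho=O(z^{-\alpha})$. The second assertion
follows by integration.
\end{proof}

\noindent
{\bf Remark} Arguments of this kind are classical. Condition (\ref{H}) is Halanay's
inequality \cite{Hal} in the borderline case of equal coefficients, and convergence to a
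constant is a familiar theme for Volterra and delay equations \cite{DeB,Kr}. The
contraction of $\omega$ is Doeblin's argument for Markov chains. It is the analytic
counterpart of the coupling in \cite[Lemma 2]{GS}, with the advantage that it applies
directly to the nonlinear equation (\ref{opt}).

\paragraph{5. Asymptotics of the mean}
Consider first a strategy with
\begin{equation}\label{gamma}
\theta(z)=a+\frac{\gamma}{z}+O(z^{-2}).
\end{equation}
Since also $\theta(z)\leq z$, the function $\theta$ is bounded by some $b$. Take the test
function
$$g(z):=\sqrt2\,z-\frac16\log z+\frac\beta z,$$
and abbreviate
$$p:=g'(z)=\sqrt2-\frac1{6z}-\frac{\beta}{z^2},\qquad
\ell:=\frac1p=a+\frac1{12z}+O(z^{-2}).$$
By Taylor's formula,
\begin{equation}\label{Dg}
D_g(z,y)=1-py+\frac{y^2}{12z^2}+O(z^{-3}).
\end{equation}
Put $\varepsilon:=\theta(z)-\ell=(\gamma-\frac1{12})z^{-1}+O(z^{-2})$. As $1-py$ vanishes
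at $y=\ell$,
$$\int_0^{\theta}(1-py)\dd y=\frac\ell2-\frac{p\varepsilon^2}{2},\qquad
\int_0^{\theta}(1-py)\,y\dd y=\frac{\ell^2}{6}+O(z^{-2}).$$
Hence $J:=\int D_g(z,y)\,\nu_z({\rm d}y)$ expands as
$$J=2\ell-2p\varepsilon^2-\frac{2\ell^2}{3z}+\frac{\ell^3}{9z^2}+O(z^{-3}).$$
To compare $J$ with $p$, multiply both by $p$:
\begin{align*}
pJ&=2-4\varepsilon^2-\frac{2\ell}{3z}+\frac{1}{18z^2}+O(z^{-3})
   =2-\frac{\sqrt2}{3z}-\frac{4(\gamma-\frac1{12})^2}{z^2}+O(z^{-3}),\\
p^2&=2-\frac{\sqrt2}{3z}+\Big(\frac1{36}-2\sqrt2\,\beta\Big)\frac1{z^2}+O(z^{-3}).
\end{align*}
It follows that
\begin{equation}\label{res}
g'(z)=\int D_g(z,y)\,\nu_z({\rm d}y)+O(z^{-3})\quad\text{for}\quad
\beta=\beta_\gamma:=\frac{\sqrt2}{144}+\sqrt2\Big(\gamma-\frac1{12}\Big)^2 .
\end{equation}
Equation (\ref{mean}) has the form $u_\theta'=\T u_\theta$, with
$H=4(1+d)(1-y/z)\,1(y\leq\theta(z))$. So Lemma \ref{stab} gives
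\begin{equation}\label{umean}
u_\theta(z)=\sqrt2\,z-\frac16\log z+c+\frac{\beta_\gamma}{z}+O(z^{-2}).
\end{equation}
Together with (\ref{Dg}), this also yields
\begin{equation}\label{Du}
D_{u_\theta}(z,y)=1-py+O(z^{-2}).
\end{equation}

The same calculation serves for the optimal strategy. By (\ref{four}), for $z\geq4$
equation (\ref{opt}) has the form $u'=\T u$, with $b=4$ and $H=4(1+d)_+(1-y/z)$. Take $g$
with $\beta=\beta_{1/12}$. For large $z$ the function $D_g(z,\cdot)$ decreases on
$[0,4]$, and by (\ref{Dg}) it changes sign at a point $\ell+O(z^{-2})$. Thus $\T g$ is
the integral in (\ref{res}) for a function $\theta$ which satisfies (\ref{gamma}) with
$\gamma=1/12$. Consequently $g'=\T g+O(z^{-3})$, and Lemma \ref{stab} shows that
(\ref{umean}) and (\ref{Du}) hold for $u$. Substituting $y=\theta^*(z)<4$ in (\ref{Du})
we find $\theta^*(z)=\ell+O(z^{-2})$, that is
\begin{equation}\label{thetastar}
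\theta^*(z)=a+\frac1{12z}+O(z^{-2}).
\end{equation}
From now on the optimal strategy is just an instance of (\ref{gamma}).

\paragraph{6. The variance}
We keep assumption (\ref{gamma}) and work with $V(z):=\Var\,N(z)$ itself, which avoids
the large cancelling terms of the second moment. Apply (\ref{back}) with $F(n)=n^2$, and
subtract $(u_\theta^2)'$ as computed from (\ref{mean}). By the identity
$A^2-B^2-2B(A-B)=(A-B)^2$, with $A=1+u_\theta(z-y)$ and $B=u_\theta(z)$, we get
\begin{equation}\label{var}
V'(z)=\int\big[V(z-y)-V(z)+D_{u_\theta}(z,y)^2\big]\,\nu_z({\rm d}y).
\end{equation}
(This is the usual expression of the variance through the squared jumps of the value
martingale, cf.\ \cite{BD1,ANS}.) Again the equation has the form $V'=\T V$ with $\T$ as
in (\ref{T}). From (\ref{Du}) and (\ref{gamma}),
\begin{align*}
\int D_{u_\theta}(z,y)^2\,\nu_z({\rm d}y)&=\frac{4\ell}{3}-\frac{\ell^2}{3z}+O(z^{-2})
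=\frac{2\sqrt2}{3}-\frac1{18z}+O(z^{-2}),\\
\int y\,\nu_z({\rm d}y)&=2\theta^2-\frac{4\theta^3}{3z}
=1+\Big(2\gamma-\frac13\Big)\frac{\sqrt2}{z}+O(z^{-2}).
\end{align*}
The test function $h(z):=\frac{\sqrt2}{3}z+\eta\log z$ has
$h(z-y)-h(z)=-yh'(z)+O(z^{-2})$. Therefore
\begin{align*}
\T h(z)-h'(z)&=\int D_{u_\theta}(z,y)^2\,\nu_z({\rm d}y)
-h'(z)\Big(1+\int y\,\nu_z({\rm d}y)\Big)+O(z^{-2})\\
&=\Big(\frac16-\frac{4\gamma}{3}-2\eta\Big)\frac1z+O(z^{-2}).
\end{align*}
The bracket vanishes for $\eta=(1-8\gamma)/12$, and Lemma \ref{stab} gives
\begin{equation}\label{Vexp}
V(z)=\frac{\sqrt2}{3}\,z+\frac{1-8\gamma}{12}\log z+c'+O(z^{-1}).
\end{equation}

\paragraph{7. CLT for the length}
Here we assume only that $\theta(z)=a+O(z^{-1})$, and choose $b\geq1$ with
$\theta\leq b$. For real $|\xi|\leq1$ we compare $\me e^{i\xi N(z)}$ with the Gaussian
characteristic function $e^{\lambda z}$, where
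$$\lambda:=i\sqrt2\,\xi-\frac{\sqrt2}{6}\,\xi^2 .$$
In this section the estimates are uniform in $|\xi|\leq1$ and $z\geq b$. By (\ref{back}),
the difference $w(z):=\me e^{i\xi N(z)}-e^{\lambda z}$ satisfies
\begin{equation}\label{char}
w'(z)=\int\big[e^{i\xi}w(z-y)-w(z)\big]\,\nu_z({\rm d}y)+e^{\lambda z}r(z),
\end{equation}
with
$$r(z):=\int\big(e^{i\xi-\lambda y}-1\big)\,\nu_z({\rm d}y)-\lambda .$$
The last integrand is $O(|\xi|)$, so replacing $\nu_z({\rm d}y)$ by $4\dd y$ on $[0,a]$
costs $O(|\xi|/z)$. Moreover,
\begin{align*}
4\int_0^a\big(e^{i\xi-\lambda y}-1\big)\dd y
&=4\int_0^a\Big(i\xi-\lambda y-\frac{\xi^2}{2}(1-\sqrt2\,y)^2\Big)\dd y+O(|\xi|^3)\\
&=2\sqrt2\,i\xi-\lambda-\frac{\sqrt2}{3}\,\xi^2+O(|\xi|^3)=\lambda+O(|\xi|^3).
\end{align*}
Thus $r(z)=O(|\xi|/z+|\xi|^3)$.

Let $f:=|w|$. We have $f'={\rm Re}(\overline w\,w')/|w|$ where $w\neq0$ (the bar here
denotes conjugation), and $f'=0$ almost everywhere on the set where $w=0$. Since
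$|e^{i\xi}|=1$ and $|e^{\lambda z}|\leq1$, equation (\ref{char}) implies
$$f'(z)\leq\int\big[f(z-y)-f(z)\big]\,\nu_z({\rm d}y)+|r(z)|,\qquad z>b .$$
So (\ref{H}) holds with $s=b$, $K=4b$ and $\rho=|r|$. On $[0,b]$ we have
$f(z)\leq|\xi|\,\me N(z)+|\lambda|z=O(|\xi|)$. Lemma \ref{max} now gives
\begin{equation}\label{cf}
\big|\me e^{i\xi N(z)}-e^{\lambda z}\big|\leq C\big(|\xi|(1+\log z)+|\xi|^3z\big).
\end{equation}
Take $\xi=\tau(\sqrt2\,z/3)^{-1/2}$ with $\tau$ fixed, and let $z\to\infty$. The
right-hand side of (\ref{cf}) tends to $0$, while
$e^{-i\xi\sqrt2z}e^{\lambda z}=e^{-\tau^2/2}$. By L\'evy's continuity theorem,
\begin{equation}\label{clt}
\frac{N(z)-\sqrt2\,z}{(\sqrt2\,z/3)^{1/2}}\dod{\cal N}(0,1).
\end{equation}

\noindent
{\bf Remark} The argument allows much slower convergence of $\theta$. Since
$e^{i\xi-\lambda y}-1=O(|\xi|\,|y-a|+\xi^2)$, for any $\theta\leq b$ we have
$r(z)=O(|\xi|(\theta(z)-a)^2+|\xi|/z+|\xi|^3)$. Hence (\ref{clt}) holds whenever $\theta$
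is bounded and $\int_0^z(\theta(x)-a)^2\dd x=o(\sqrt z)$, for instance when
$\varphi(t)=\sqrt{2/t}+o(t^{-5/8})$.

\paragraph{8. Summary}
It remains to return to the variable $t=z^2$.

\begin{thm}\label{final}
For the self-similar strategies {\rm(\ref{rule})} the following hold as $t\to\infty$.
\begin{enumerate}
\item[\rm(a)] The optimal strategy has
\begin{align*}
\varphi^*(t)&=\sqrt{\frac2t}-\frac1{3t}+O(t^{-3/2}),\\
\me L_{\varphi^*}(t)&=\sqrt{2t}-\frac1{12}\log t+c^*+\frac{\sqrt2}{144\sqrt t}+O(t^{-1}),\\
\Var\,L_{\varphi^*}(t)&=\frac{\sqrt{2t}}{3}+\frac1{72}\log t+c'+O(t^{-1/2}).
\end{align*}
\item[\rm(b)] If $\varphi(t)=\sqrt{2/t}+\kappa/t+O(t^{-3/2})$, then, with constants $c,c'$
depending on $\varphi$,
\begin{align*}
\me L_{\varphi}(t)&=\sqrt{2t}-\frac1{12}\log t+c
+\frac{\sqrt2\,\big(1+4(1+3\kappa)^2\big)}{144\sqrt t}+O(t^{-1}),\\
\Var\,L_{\varphi}(t)&=\frac{\sqrt{2t}}{3}-\frac{1+4\kappa}{24}\log t+c'+O(t^{-1/2}).
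\end{align*}
\item[\rm(c)] If $\varphi(t)=\sqrt{2/t}+O(t^{-1})$, then
$$\sqrt3\;\frac{L_\varphi(t)-\sqrt{2t}}{(2t)^{1/4}}\dod{\cal N}(0,1).$$
\end{enumerate}
\end{thm}

\begin{proof}
By (\ref{theta}), $\varphi(z^2)=2\theta(z)/z-\theta(z)^2/z^2$ and
$\theta=z(\varphi/2+\varphi^2/8+O(\varphi^3))$. So the assumption in (b) is equivalent to
(\ref{gamma}) with
$$\gamma=\frac\kappa2+\frac14,$$
and (b) is a restatement of (\ref{umean}) and (\ref{Vexp}). By (\ref{thetastar}) the
optimal strategy has $\kappa=-1/3$, which gives (a). The assumption in (c) means that
$\theta(z)=a+O(z^{-1})$, so (c) is (\ref{clt}).
\end{proof}

Parts (a) and (c) are parts (a) and (d) of \cite[Theorem 6]{GS}, except that the
remainder in the variance is $O(t^{-1/2}\log t)$ there. Part (b) of that theorem concerns
the window $\varphi_0(t)=\sqrt{2/t}\wedge1$, but its coefficients are computed for
$\theta_0(z)=a\wedge z$. These are different strategies, since $\theta_0$ corresponds to
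the window $\sqrt{2/t}-1/(2t)$ for $t\geq1/2$. Theorem \ref{final}(b) covers both:
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c|c}
strategy&$\kappa$&$\gamma$&coefficient of $t^{-1/2}$&coefficient of $\log t$\\[-1ex]
&&&in the mean&in the variance\\ \hline
optimal&$-1/3$&$1/12$&$\sqrt2/144$&$1/72$\\
$\theta_0$&$-1/2$&$0$&$\sqrt2/72$&$1/24$\\
$\varphi_0$&$0$&$1/4$&$5\sqrt2/144$&$-1/24$
\end{tabular}
\end{center}
The values printed in \cite[Theorem 6(b)]{GS} are those of the middle row. For
$\varphi_0$ they must be replaced by those of the last row, which agree with the formulas
for general $\gamma$ in \cite[Sections 7 and 8]{GS}. The conclusion that $\varphi_0$ is
within $O(1)$ of the optimum is unaffected.

\vskip0.2cm
\noindent
{\bf Remark} The arXiv version of \cite{GS2} quotes the logarithmic coefficient of the
optimal variance as $-1/72$ and describes it as independent of $\kappa$. Theorem
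\ref{final} confirms the value $+1/72$ of \cite{GS}, and shows that the coefficient does
depend on $\kappa$.

\begin{thebibliography}{99}

\bibitem{ANS} Arlotto, A., Nguyen, V.V. and Steele, J.M. (2015). Optimal online selection
of a monotone subsequence: a central limit theorem. {\it Stochastic Process. Appl.}
{\bf 125}, 3596--3622.

\bibitem{AWX} Arlotto, A., Wei, Y. and Xie, X. (2018). An adaptive $O(\log n)$-optimal
policy for the online selection of a monotone subsequence from a random sample.
{\it Random Structures Algorithms} {\bf 52}, 41--53.

\bibitem{BG} Baryshnikov, Y. and Gnedin, A. (2000). Sequential selection of an increasing
sequence from a multidimensional random sample. {\it Ann. Appl. Probab.} {\bf 10},
258--267.

\bibitem{DeB} de Bruijn, N.G. (1950). On some Volterra integral equations of which all
solutions are convergent. {\it Indag. Math.} {\bf 12}.

\bibitem{BD1} Bruss, F.T. and Delbaen, F. (2001). Optimal rules for the sequential
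selection of monotone subsequences of maximum expected length. {\it Stochastic Process.
Appl.} {\bf 96}, 313--342.

\bibitem{BD2} Bruss, F.T. and Delbaen, F. (2004). A central limit theorem for the optimal
selection process for monotone subsequences of maximum expected length. {\it Stochastic
Process. Appl.} {\bf 114}, 287--311.

\bibitem{GS} Gnedin, A. and Seksenbayev, A. (2019). Asymptotics and renewal approximation
in the online selection of increasing subsequence. arXiv:1904.11213. Journal version:
{\it Bernoulli} {\bf 27} (2021), 1851--1869.

\bibitem{GS2} Gnedin, A. and Seksenbayev, A. (2020). Diffusion approximations in the
online increasing subsequence problem. arXiv:2001.02249. Journal version:
{\it Stochastic Process. Appl.} {\bf 139} (2021), 298--320.

\bibitem{Hal} Halanay, A. (1966). {\it Differential Equations: Stability, Oscillations,
Time Lags.} Academic Press, New York.

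\bibitem{Kr} Krisztin, T. (1981). On the convergence of solutions of functional
differential equations. {\it Acta Sci. Math. (Szeged)} {\bf 43}.

\bibitem{SS} Samuels, S.M. and Steele, J.M. (1981). Optimal sequential selection of a
monotone sequence from a random sample. {\it Ann. Probab.} {\bf 9}, 937--947.

\bibitem{Se} Seksenbayev, A. (2018). Refined asymptotics in the online selection of an
increasing subsequence. arXiv:1808.06300.

\end{thebibliography}
\end{document}
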